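\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\around}{around}
\DeclareMathOperator{\across}{across}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\osc}{osc}

\title{An elementary proof that the distance exponent for\\ Liouville first passage percolation is positive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In discrete \emph{Liouville first passage percolation (LFPP)}, a path pays $e^{\xi h(z)}$ at each vertex $z$, where $h$ is a planar discrete Gaussian free field. Ding, Gwynne and Sep\'ulveda proved that for every $\xi>0$, the cost of crossing an annulus of size $2^n$ is at least a positive power of $2^n$. We give a short proof of their theorem, including its quantitative dependence on $\xi$. The proof uses only finite-dimensional Gaussian computations and basic properties of discrete harmonic functions. In particular, it needs no isomorphism theorem and no general estimates for suprema of Gaussian processes.
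\end{abstract}

\section{Introduction}

\subsection{Main result}

Let $h_n$ be the zero-boundary discrete Gaussian free field (GFF) on $\mathcal B_n:=[-2^n,2^n]^2\cap\Z^2$. We normalize it as in~\cite{DGS}: its covariance is $\pi/2$ times the Green's function of simple random walk killed on the boundary vertices of $\mathcal B_n$. Given $\xi>0$, the \emph{LFPP length} of a nearest-neighbor path $P$ in $\mathcal B_n$ is $\sum_{j=0}^{|P|}e^{\xi h_n(P(j))}$. Set
\[
\mathcal A_n:=\left([-2^{n-1/2},2^{n-1/2}]^2\setminus[-2^{n-1},2^{n-1}]^2\right)\cap\Z^2,
\]
and let $D_n(\text{across }\mathcal A_n)$ be the least LFPP length of a path joining the inner and outer boundaries of $\mathcal A_n$.

\begin{thm}\label{thm-main}
There are universal constants $c_0,c_1>0$ such that, for every $\xi>0$,
\[
\lim_{n\to\infty}\PP\left[D_n(\textup{across }\mathcal A_n)\geq\exp\left(c_0e^{-c_1\xi}n\right)\right]=1.
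\]
\end{thm}

This contains the theorem of Ding, Gwynne and Sep\'ulveda~\cite[Theorem 1.1]{DGS}, in which the lower limit of the probability is at least a given $q\in(0,1)$ and the constants may depend on $q$.

\subsection{Background and significance}

The distance in Theorem~\ref{thm-main} grows like $2^{(\xi Q+o(1))n}$ for an exponent $Q=Q(\xi)$~\cite{DG}. Gwynne and Pfeffer~\cite{GP} obtained bounds which give $Q\geq0$ in general and $Q>0$ when $\xi<1/\sqrt2$. Positivity for all $\xi$ is due to~\cite{DGS}, and it is needed in~\cite{DG} to construct subsequential scaling limits of LFPP in the supercritical phase.

The argument of~\cite{DGS}, which is the only earlier one we know, has three parts. First, circuits on which the field is bounded below are produced from an isomorphism theorem for the metric graph GFF~\cite{Lupu,ALS} and the scaling limit of the excursion measure. The more recent circuit estimates of~\cite{BGL} also rest on this isomorphism. Second, harmonic extensions of the field are controlled by a variance estimate from~\cite{BDZ} and the Fernique and Borell--TIS inequalities, and are shown to be bounded below at most scales near every point of the circuit. Third, these facts are combined into a recursion for the quantiles of the LFPP distance.

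We keep the geometric idea of~\cite{DGS}: near a point where a path meets a high circuit, both must cross many concentric annuli. The use of circuits for the zero-boundary field and its negative in these annuli also comes from there. The proof becomes simpler in two ways.
\begin{itemize}
\item The circuit estimate is proved directly, from a one-variable identity and an explicit subharmonic function. The isomorphism theorem and the scaling limit are not needed.
\item We never bound a harmonic extension from below, classify points or scales as good, or compare LFPP distances at different scales. We instead track one quantity which is unchanged when a constant is added to the field, and we only need its average over many annuli. One exponential moment bound suffices for this. The metric enters only in the last step, through Jensen's inequality.
\end{itemize}

Our proof of the circuit estimate explores a cluster and then takes the conditional mean of a linear functional. This method goes back to~\cite{BLM} and is developed in~\cite{DL,LW,DW}. The identity~\eqref{eqn-mixture} is a substitute for following Lupu's metric graph field~\cite{Lupu} along an edge until it vanishes. What we add is a choice of functional which confines the resulting path to a prescribed region.

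\subsection{Outline of the proof}

Call the minimum of the field on a set the \emph{height} of that set. The \emph{gap} of an annulus is the height of its highest crossing minus the height of its highest circuit. In Section~\ref{sec-level} we show that a zero-boundary GFF has a circuit of height at least $-u$, except with probability $O(e^{-cu^2})$. In Section~\ref{sec-gap} we deduce that the gaps of $\ell$ well-separated annuli sum to at most $O(\ell)$, with exponential tails.

Now fix an integer $K\geq2$ and a path $P$ which crosses an annulus $A$. The path meets the highest circuit of $A$. Surround the meeting point by $K$ smaller concentric annuli. The circuit crosses each of them, so each contains a circuit which is lower by at most its gap. Since $P$ also crosses each of them, the step can be repeated. After $J\asymp n/K$ steps we have $K^J$ vertices of $P$. The annuli of step $j$ can be chosen in only $e^{O(K^j)}$ ways, so a union bound shows that the average height drops by $O(1)$ per step, \emph{uniformly in $K$}. The LFPP length of $P$ is therefore at least $(Ke^{-O(\xi)})^J$, and we take $K$ large. This is carried out in Section~\ref{sec-induct}.

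\subsection{Notational conventions}

The letters $C,c$ denote positive universal constants which may change from line to line. We write $|\cdot|$ for the $\ell^\infty$ norm, which is used for all distances and diameters, and $\|\cdot\|$ for the Euclidean norm. Paths and connected sets refer to the nearest-neighbor graph on $\Z^2$.

For finite $U\subset\Z^2$, let $\R^U$ be the space of real functions on $\Z^2$ which vanish outside $U$. For such functions, put $\langle f,g\rangle:=\sum_xf(x)g(x)$ and
\begin{gather*}
\nabla f(x):=\big(f(x+e_1)-f(x),\,f(x+e_2)-f(x)\big),\qquad \Delta f(x):=\sum_{y\sim x}(f(y)-f(x)),\\
\cE(f,g):=\sum_x\nabla f(x)\cdot\nabla g(x)=-\langle f,\Delta g\rangle=-\langle\Delta f,g\rangle.
\end{gather*}
By the \emph{GFF on $U$} we mean the standard Gaussian vector of the Euclidean space $(\R^U,\cE)$, whose density is proportional to $e^{-\cE(f,f)/2}$. Its covariance is $1/4$ times the Green's function of simple random walk killed on leaving $U$. Thus $h:=h_n/\sqrt{2\pi}$ is the GFF on $\{|x|<2^n\}$.

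\section{Level set percolation via a subharmonic test function}\label{sec-level}

For $z\in\Z^2$ and an integer $r\geq2$, define the annulus $A=A_r(z)$ and its \emph{enlargement} $\widehat A$ by
\[
A:=\{x\in\Z^2:4r<|x-z|<5r\},\qquad \widehat A:=\{x\in\Z^2:r<|x-z|<8r\}.
\]
A \emph{crossing} of $A$ is a path in $A$ from $\{|x-z|=4r+1\}$ to $\{|x-z|=5r-1\}$. By a \emph{circuit} of $A$ we mean any connected subset of $A$ which meets every crossing. For a function $f$, let
\[
\across_f(A):=\max_{\text{crossings }\gamma}\ \min_\gamma f,\qquad \around_f(A):=\max_{\text{circuits }\Gamma}\ \min_\Gamma f.
\]
This section proves the following counterpart of~\cite[Proposition 2.1]{DGS}.

\begin{prop}\label{prop-circuit}
Let $A=A_r(z)$ and let $\eta$ be the GFF on a set $U$ with $\widehat A\subset U\subset\{|x-z|<8r\}$. Then
\[
\PP\left[\around_\eta(A)\leq-u\right]\leq4e^{-cu^2},\qquad\forall u>0.
\]
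\end{prop}

We deduce it from a general inequality, which turns a test function into a path.

\begin{lem}\label{lem-test}
Let $\eta$ be the GFF on a finite set $U$. Let $b,g\in\R^U$ be non-negative, with $g\not\equiv0$, and let $\psi\in\R^U$ solve $-\Delta\psi=b$ on $U$. With probability at least
\[
1-\exp\left(-\frac{\langle b,g\rangle^2}{2\cE(g,g)}\right),
\]
there is a path in $T:=\{g>0\}$ from $\{b>0\}$ to $\{\Delta g<0\}$ on which $\eta+\psi>0$.
\end{lem}

\begin{proof}
Write $\phi:=\eta+\psi$. If $Z$ is a standard normal variable, then $\EE[e^{-t^2/(2Z^2)}]=e^{-|t|}$ for $t\in\R$; this classical integral is the Laplace transform of a Brownian hitting time. Hence
\begin{equation}\label{eqn-mixture}
e^{as}=2\sinh(as)\one_{s>0}+\EE\left[e^{-a^2s^2/(2Z^2)}\right],\qquad\forall a>0,\ s\in\R.
\end{equation}

\noindent\textit{Step 1: an exploration which reveals only positive values.}
We maintain a set $V\subset U$ of unrevealed vertices and functions $\beta,\kappa:V\to[0,\infty)$ such that, given everything revealed so far, $\phi\one_V$ has density on $\R^V$ proportional to
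\begin{equation}\label{eqn-density}
\exp\bigg(-\frac12\cE(f,f)-\frac12\sum_{y\in V}\kappa(y)f(y)^2+\sum_{y\in V}\beta(y)f(y)\bigg).
\end{equation}
At the start this holds with $V=U$, $\beta=b$ and $\kappa=0$.

As long as some $x\in V\cap T$ has $a:=\beta(x)>0$, take the first such $x$ in a fixed order and apply~\eqref{eqn-mixture} to the factor $e^{af(x)}$ of~\eqref{eqn-density}. This writes the conditional law as a mixture, with one component for the first term of~\eqref{eqn-mixture} and one for each value of $Z$. Using extra randomness, sample the component jointly with $\phi$, and reveal which one it is.
\begin{itemize}
\item If it is the first component, then $\phi(x)>0$. Reveal $\phi(x)$ and remove $x$ from $V$. The new conditional law has the form~\eqref{eqn-density}, with $\beta(y)$ increased by $\phi(x)$ at each neighbor $y\in V$ of $x$.
\item If it is the component indexed by $Z$, the new conditional law has the form~\eqref{eqn-density}, with $\beta(x)$ replaced by $0$ and $\kappa(x)$ increased by $a^2/Z^2$.
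\end{itemize}
There are at most $\#U$ steps of the first kind, and at most $\#U$ consecutive steps of the second kind. So the exploration stops after a bounded number of steps, and then $\beta=0$ on $V\cap T$.

From now on $V,\beta,\kappa$ have their final values, $S:=U\setminus V$, and $\mathcal G$ is the $\sigma$-algebra generated by the exploration. We have $S\subset T$ and $\phi>0$ on $S$. At any stage, $\beta(x)>0$ only if $b(x)>0$ or $x$ has a revealed neighbor. Hence each vertex of $S$ is joined to $\{b>0\}$ by a path in $S$. If the path in the lemma does not exist, it follows that $\Delta g\geq0$ on $S$.

\medskip
\noindent\textit{Step 2: testing against $g$.}
By~\eqref{eqn-density}, the conditional mean $m:=\EE[\phi\one_V\mid\mathcal G]\in\R^V$ solves $-\Delta m+\kappa m=\beta$ on $V$. The maximum principle gives $m\geq0$. Therefore $\Delta m\geq0$ on all of $T$: on $T\cap V$ we have $\Delta m=\kappa m$, and on $T\setminus V$ the function $m$ takes its minimum value $0$. Let $X:=\cE(\phi,g)$. If the path in the lemma does not exist, then
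\[
\EE[X\mid\mathcal G]=\cE(\phi\one_S,g)+\cE(m,g)=-\sum_{x\in S}\phi(x)\Delta g(x)-\sum_{x\in T}g(x)\Delta m(x)\leq0.
\]
But $X$ is Gaussian with mean $\langle b,g\rangle$ and variance $\cE(g,g)$. For $\lambda\geq0$, Markov's inequality and the conditional Jensen inequality give
\[
\PP\big[\EE[X\mid\mathcal G]\leq0\big]\leq\EE[e^{-\lambda X}]=\exp\left(-\lambda\langle b,g\rangle+\tfrac12\lambda^2\cE(g,g)\right).
\]
Take $\lambda=\langle b,g\rangle/\cE(g,g)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-circuit}]
Assume that $z=0$ and put $\theta:=\pi/r$. On the strip $T:=\{|x_1|<8r,\ 4r<x_2<5r\}\subset U$, let
\[
g(x):=\sinh\big(\theta(x_1+8r)\big)\,\sin(\theta x_2)\,\min\{1,\,8-x_1/r\},
\]
and let $g:=0$ elsewhere. The formula is positive on $T$ and vanishes at the outside neighbors of $T$. Thus $\|\nabla g\|\leq C/r$ everywhere, and so $\cE(g,g)\leq C$. Outside $T$ we have $\Delta g\geq0$, and at points of $T$ with $x_1<7r$ we have
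\[
\Delta g=(2\cosh\theta+2\cos\theta-4)\,g\geq0.
\]
Hence $\{\Delta g<0\}\subset\{x_1\geq7r\}$.

Let $b$ equal $u$ on the leftmost column of $T$ and $0$ elsewhere. Then
\[
\langle b,g\rangle=u\sinh(\theta)\sum_{k=1}^{r-1}\sin(\theta k)\geq cu.
\]
Each vertex of this column has a neighbor outside $U$, so $-\Delta(u\one_U)\geq b$ on $U$. By the maximum principle, the function $\psi$ of Lemma~\ref{lem-test} is at most $u$. That lemma now shows that, with probability at least $1-e^{-cu^2}$, there is a path in $T$ from the leftmost column to $\{x_1\geq7r\}$ on which $\eta>-u$. Part of this path traverses the rectangle $\{|x_1|<5r,\ 4r<x_2<5r\}\subset A$ the long way.

The same argument applies to the other three rotations of this rectangle. When all four traversals exist, their union is a circuit of $A$. Indeed, a horizontal and a vertical traversal of a rectangle always meet. So consecutive traversals meet in the corner squares of $A$, and every crossing of $A$ meets one of them because it traverses one of the four rectangles the short way.
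\end{proof}

\section{Proof of Theorem~\ref{thm-main}}

\subsection{Setup}\label{sec-setup}

Define
\[
\gap_f(A):=\across_f(A)-\around_f(A).
\]
A family of annuli, of any sizes, is \emph{separated} if their enlargements lie in $\{|x|<2^n\}$ and no two of the enlargements intersect or are joined by an edge. We now list the families which can arise in the construction described in the outline.

Fix an integer $K\geq2$, and put
\[
J:=\lceil n/(4K)\rceil,\qquad r_0:=2^{n-3},\qquad A_*:=A_{r_0}(0)\subset\mathcal A_n.
\]
We take $n$ so large that $8^{-KJ}r_0\geq2$. All the radii below are then powers of two, and at least $2$.

A \emph{refinement} of $A=A_r(z)$ is a family of $K$ concentric annuli of the form
\[
\{A_{8^{-k}r}(z'):k=1,\dots,K\},\quad\text{where $z'\in8^{-K}r\Z^2$ is within distance $8^{-K}r$ of $A$.}
\]
Their enlargements $\{8^{-k}r<|x-z'|<8^{1-k}r\}$ are disjoint, non-adjacent and contained in $\widehat A$. Since $|z'-z|\leq6r$, the number of refinements of $A$ is at most $(13\cdot8^K)^2\leq e^{10K}$.

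The only \emph{family of generation $0$} is $\{A_*\}$. For $1\leq j\leq J$, a \emph{family of generation $j$} is obtained from a family of generation $j-1$ by replacing each annulus with one of its refinements. By induction, a family of generation $j$ is separated and has $K^j$ members, and
\begin{equation}\label{eqn-count}
\#\{\text{families of generation }j\}\leq e^{10(K+K^2+\dots+K^j)}\leq e^{20K^j}.
\end{equation}

\subsection{The total gap of a separated family}\label{sec-gap}

The next estimate is strong enough to absorb the count~\eqref{eqn-count}.

\begin{lem}\label{lem-gap}
There is a universal constant $C_0>0$ such that every deterministic separated family $\cF$ satisfies
\[
\EE\bigg[\exp\bigg(\sum_{A\in\cF}\gap_h(A)\bigg)\bigg]\leq e^{C_0\#\cF}.
\]
\end{lem}

Besides Proposition~\ref{prop-circuit}, its proof needs only the standard mean value inequality.

\begin{lem}\label{lem-mean}
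If $r\geq1$ and $\Delta f=0$ on $\{y:|y-x|\leq r\}$, then $f(x)^2\leq Cr^{-2}\sum_{|y-x|\leq r}f(y)^2$.
\end{lem}

\begin{proof}
We may assume that $r$ is large. For large $\rho$, simple random walk from $x$ exits $\{\|y-x\|<\rho\}$ at any given vertex with probability at most $C/\rho$~\cite[Lemma 6.3.7]{LL}. For each integer $\rho\in[r/2,r-1]$, optional stopping and Jensen's inequality therefore give $f(x)^2\leq Cr^{-1}\sum_{\rho\leq\|y-x\|<\rho+1}f(y)^2$. Average over $\rho$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-gap}]
Since $\cF$ is separated, the spaces $\R^{\widehat A}$ for $A\in\cF$ are $\cE$-orthogonal subspaces of $\R^{\{|x|<2^n\}}$. The orthogonal complement $H$ of their sum consists of the functions which are harmonic on every $\widehat A$. Projecting $h$ gives the usual Markov decomposition
\[
h=\mathfrak h+\sum_{A\in\cF}\eta_A.
\]
Here the summands are independent, $\eta_A$ is the GFF on $\widehat A$, and $\mathfrak h$ is the standard Gaussian vector of $(H,\cE)$. With $\osc_Af:=\max_Af-\min_Af$, we have
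\begin{equation}\label{eqn-split}
\gap_h(A)\leq\gap_{\eta_A}(A)+\osc_A\mathfrak h.
\end{equation}

\noindent\textit{Step 1: the zero-boundary parts.}
Every crossing meets every circuit, so $\across_f(A)\leq-\around_{-f}(A)$ for any $f$. By the Cauchy--Schwarz inequality, the symmetry of $\eta_A$ and Proposition~\ref{prop-circuit},
\begin{equation}\label{eqn-zero}
\EE\left[e^{\gap_{\eta_A}(A)}\right]\leq\EE\left[e^{-2\around_{\eta_A}(A)}\right]\leq C.
\end{equation}

\noindent\textit{Step 2: the harmonic part.}
For $A=A_r(z)\in\cF$, put $A':=\{3r\leq|x-z|\leq6r\}$ and $q_A(f):=\sum_{x\in A'}\|\nabla f(x)\|^2$. If $f\in H$ and $x\in A'$, then both coordinates of $\nabla f$ are harmonic on $\{|y-x|\leq r\}$. By Lemma~\ref{lem-mean},
\begin{equation}\label{eqn-grad}
\|\nabla f(x)\|^2\leq Cr^{-2}\sum_{|y-x|\leq r}\|\nabla f(y)\|^2.
\end{equation}
We use this twice. First, for $x\in A$ the sum in~\eqref{eqn-grad} is at most $q_A(f)$. Any two vertices of $A$ are joined by a path in $A$ with at most $Cr$ steps, so
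\begin{equation}\label{eqn-osc}
\osc_A\mathfrak h\leq Cq_A(\mathfrak h)^{1/2}\leq C^2+\tfrac14q_A(\mathfrak h).
\end{equation}
Second, for every $x\in A'$ the sum in~\eqref{eqn-grad} is at most $\cE(f,f)$. Thus each coordinate of $f\mapsto\nabla f(x)$ is a linear functional on $H$ of norm at most $C/r$. It follows that $\EE\|\nabla\mathfrak h(x)\|^2\leq Cr^{-2}$, and hence $\EE[q_A(\mathfrak h)]\leq C$.

The sets $A'$ are disjoint, so the quadratic form $q:=\sum_{A\in\cF}q_A$ satisfies $0\leq q(f)\leq\cE(f,f)$. Its eigenvalues $\lambda_i$ on $(H,\cE)$ therefore lie in $[0,1]$, and their sum is $\EE[q(\mathfrak h)]\leq C\#\cF$. Diagonalizing $q$, we get
\begin{equation}\label{eqn-quad}
\EE\left[e^{q(\mathfrak h)/4}\right]=\prod_i(1-\lambda_i/2)^{-1/2}\leq\prod_ie^{\lambda_i/2}\leq e^{C\#\cF}.
\end{equation}
The lemma follows from~\eqref{eqn-split}, \eqref{eqn-zero}, \eqref{eqn-osc}, \eqref{eqn-quad} and independence.
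\end{proof}

\subsection{Inductive construction}\label{sec-induct}

Let $P$ be any path in $\mathcal B_n$ joining the inner and outer boundaries of $\mathcal A_n$. These boundaries lie at distances $4r_0+1$ and $\lfloor4\sqrt2\,r_0\rfloor$ from the origin. So $P$ contains a crossing of $A_*$, and its diameter is at least $(4\sqrt2-4)r_0-2\geq5r_0/4$. The following deterministic lemma passes from one generation to the next.

\begin{lem}\label{lem-refine}
Let $A$ belong to a family of generation $j<J$, and suppose that $P$ contains a crossing of $A$. Then $A$ has a refinement such that, for each of its members $B$, the path $P$ contains a crossing of $B$ and
\begin{equation}\label{eqn-step}
\around_h(B)\geq\around_h(A)-\gap_h(B).
\end{equation}
\end{lem}

\begin{proof}
Write $A=A_r(z)$. Choose a circuit $\Gamma$ of $A$ with $\min_\Gamma h=\around_h(A)$, a vertex $w\in P\cap\Gamma$, and a point $z'\in8^{-K}r\Z^2$ with $|w-z'|\leq8^{-K}r$. We take the refinement centered at $z'$.

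The circuit $\Gamma$ meets the horizontal line through $z$ on both sides of $z$, so its diameter is at least $8r$. Thus $P$ and $\Gamma$ are both connected sets of diameter at least $5r/4$. Each contains $w$ and a vertex at distance at least $5r/8$ from $z'$, and therefore contains a crossing of every member $B$ of the refinement. The crossing contained in $\Gamma$ shows that $\across_h(B)\geq\around_h(A)$, which is~\eqref{eqn-step}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
\textit{Step 1: a union bound.}
Let $E$ be the event that $\around_h(A_*)\geq-J$ and that, for each $1\leq j\leq J$ and each family $\cF$ of generation $j$,
\begin{equation}\label{eqn-event}
\sum_{B\in\cF}\gap_h(B)\leq(C_0+20)K^j+J.
\end{equation}
Apply Proposition~\ref{prop-circuit} with $U=\{|x|<8r_0\}$ to the first condition. Apply Lemma~\ref{lem-gap}, Markov's inequality and~\eqref{eqn-count} to the second. This gives
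\[
\PP[E^c]\leq4e^{-cJ^2}+Je^{-J},
\]
which tends to $0$ as $n\to\infty$ with $K$ fixed.

\medskip
\noindent\textit{Step 2: many vertices of high average height.}
Assume that $E$ occurs, and let $P$ be any path as above. Starting from $\cF_0=\{A_*\}$, apply Lemma~\ref{lem-refine} to every member of $\cF_{j-1}$ to obtain a family $\cF_j$ of generation $j$, for $j=1,\dots,J$. Let
\[
a_j:=K^{-j}\sum_{A\in\cF_j}\around_h(A).
\]
Each member of $\cF_{j-1}$ gives rise to exactly $K$ members of $\cF_j$. Averaging~\eqref{eqn-step} and using~\eqref{eqn-event}, we find that $a_j\geq a_{j-1}-(C_0+20)-JK^{-j}$. Since $a_0\geq-J$ and $K\geq2$,
\[
a_J\geq-(C_0+22)J.
\]
In each of the $K^J$ disjoint annuli $A\in\cF_J$, the path $P$ meets a circuit on which $h\geq\around_h(A)$. Hence $P$ has $K^J$ distinct vertices over which the average of $h_n=\sqrt{2\pi}\,h$ is at least $-c_1J$, where $c_1:=\sqrt{2\pi}\,(C_0+22)$ does not depend on $K$.

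\medskip
\noindent\textit{Step 3: choice of $K$.}
By Jensen's inequality, these vertices contribute at least $K^Je^{-c_1\xi J}$ to the LFPP length of $P$. Take $K:=\lceil e^{1+c_1\xi}\rceil$, so that $2\leq K\leq4e^{c_1\xi}$. On $E$ we then have
\[
D_n(\text{across }\mathcal A_n)\geq\big(Ke^{-c_1\xi}\big)^J\geq e^J\geq e^{n/(4K)}\geq\exp\left(\tfrac1{16}e^{-c_1\xi}n\right).
\]
This proves the theorem with $c_0=1/16$.
\end{proof}

\end{document}
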